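\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Real constraint satisfaction without addition}
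\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q17; Secondary 03C64, 14P10}

\begin{abstract}
Miltzow and Schmiermann asked which ternary constraints on real variables give $\ER$-complete satisfaction problems when addition is not available. We answer this for equality constraints, with bounds on the variables allowed. A set of $C^3$ constraints is $\ER$-hard unless a single change of variable makes it locally linear. For a nonsingular irreducible surface in $\RR^3$ defined over $\QQ$, this is a dichotomy: the problem is in $\NP$ in the linear case and is $\ER$-complete otherwise. For polynomial operations, the exceptions are the linear maps and twisted monomials found by Castle and Tran in their study of reducts of the complex field. The proof adapts their strategy to definitions without negation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and results}
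Fix one equation in three real variables, and consider systems made of copies of it together with bounds on the unknowns. How hard is it to decide whether such a system has a solution? For $z=x+y$ this is linear programming. For $z=xy$ one can guess the signs and take logarithms, and the system becomes linear again. If both equations are allowed, the problem is as hard as solving arbitrary polynomial systems over $\RR$: it is complete for the class $\ER$.

We show that one equation is nearly always as hard as this pair. It can fail to be so only if some change of variable, like the logarithm above, makes it linear.

A \textbf{constraint} of arity $k\geq2$ is the zero set $R$ of a given $C^3$ function $F$ on an open subset of $\RR^k$. It is \textbf{algebraic} if $F\in\QQ[x_1,\dots,x_k]$ and the open set is $\RR^k$. A \textbf{bound} is a closed interval with rational or infinite endpoints, possibly a single point. For finite sets $\cR$ of constraints and $\cB$ of bounds, $\CSP(\cR,\cB)$ is the problem of deciding whether a list of conditions
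$$(x_{i_1},\dots,x_{i_k})\in R\quad(R\in\cR),\qquad x_i\in B\quad(B\in\cB)$$
has a real solution. We say that $\CSP(\cR)$ lies in a complexity class if $\CSP(\cR,\cB)$ does for every finite $\cB$. We say that it is hard for the class if $\CSP(\cR,\cB)$ is hard for some finite $\cB$. Two questions arise:
\begin{enumerate}
\item For which ternary constraints $R$ is $\CSP(R)$ complete for $\ER$?
\item Is a change of variable the only thing that can prevent hardness?
\end{enumerate}

To state the answer, call a point of $R$ \textbf{regular} if no partial derivative of $F$ vanishes there. The \textbf{active set} $\Omega\subseteq\RR$ of $\cR$ consists of all coordinates of regular points of those $R\in\cR$ that have arity at least three. It is open.

\begin{definition}\label{D:lin}
The set $\cR$ is \textbf{linearizable} if there is a $C^3$ function $\phi:\Omega\to\RR$, with nowhere vanishing derivative, such that each $R\in\cR$ is given by an equation
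$$c_1\phi(x_1)+\dots+c_k\phi(x_k)=c_0$$
near each of its regular points in $\Omega^k$. The constants may depend on the point. The set $\cR$ is \textbf{nondegenerate} if the regular points in $\Omega^k$ are dense in each $R\in\cR$.
\end{definition}

\begin{theorem}\label{T:main}
Let $\cR$ be a finite set of constraints.
\begin{enumerate}[{\rm (i)}]
\item If $\cR$ is not linearizable, then $\CSP(\cR)$ is $\ER$-hard.
\item If $\cR$ is linearizable, nondegenerate, and algebraic, then $\CSP(\cR)$ is in $\NP$.
\end{enumerate}
For algebraic $\cR$, the problem in {\rm (i)} is $\ER$-complete, and linearizability is decidable.
\end{theorem}

\begin{corollary}\label{C:surface}
Let $F\in\QQ[x,y,z]$ be irreducible and involve all three variables. Suppose $\nabla F$ does not vanish on the real zero set $R$ of $F$. Then $\CSP(R)$ is in $\NP$ if $R$ is linearizable, and is $\ER$-complete otherwise.
\end{corollary}

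For instance, $x+y+z=xyz$ and $x^2+y^2+z^2=1$ give problems in $\NP$, with $\phi=\arctan x$ and $\phi=x^2$. The shifted sphere $x^2+y^2+(z-1)^2=1$ gives an $\ER$-complete problem, since no single $\phi$ on $(0,1)$ serves both $x$ and $z$.

For polynomial operations the exceptions can be listed. Following \cite{CT}, call $P$ a \textbf{monomial twisted by $r$} if $P-r=c\prod_i(x_i-r)^{a_i}$. We identify a non-constant polynomial $P$, written in the variables on which it depends, with the constraint $x_0=P(x_1,\dots,x_k)$.

\begin{theorem}\label{T:poly}
Let $\cP$ be a finite set of non-constant polynomials over $\QQ$, one of which depends on two or more variables. Exactly one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item Every $P\in\cP$ has degree one, and $\CSP(\cP)$ is solvable in polynomial time.
\item For some $r\in\QQ$, every $P\in\cP$ is a monomial twisted by $r$, and $\CSP(\cP)$ is in $\NP$.
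\item The set $\cP$ has neither form, and $\CSP(\cP)$ is $\ER$-complete.
\end{enumerate}
\end{theorem}

Many geometric problems are known to be $\ER$-complete; see the compendium \cite{SCM}. One has $\NP\subseteq\ER$, the inclusion is believed to be strict, and a recent preprint places $\ER$ in the counting hierarchy \cite{Mei}. Abrahamsen, Adamaszek and Miltzow \cite{AAM} showed that addition and inversion on a bounded range suffice for completeness. Miltzow and Schmiermann \cite{MS} then replaced inversion by an arbitrary well-behaved curved equation in two variables, or by a convex and a concave inequality. Their theorem is a standard starting point for reductions, as in \cite{MMOS}.

All these results assume that exact addition is one of the constraints. Miltzow and Schmiermann observed that logarithms make multiplication linear, and they posed Question (1) as an open problem. We know of no earlier classification without addition. If addition belongs to $\cR$, then $\phi$ must be affine, so Theorem \ref{T:main}(i) includes the hardness of addition together with any curved $C^3$ equation. The results of \cite{MS} are finer in that case, because they use a more restricted supply of unary constraints and also cover inequalities.

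Our approach comes from Castle and Tran \cite{CT}. They proved that a complex polynomial depending on several variables defines both $+$ and $\times$ in first-order logic, unless it is linear or a twisted monomial. Their idea is to study all the functions definable from the given one. Either these are rich enough to produce a field, or they all come from one group. In the second case, playing the binary operation against its own definable unary maps determines the polynomial. Their theorem does not itself yield a reduction, since a first-order definition may use negation and a system of constraints cannot. We carry out their strategy with positive existential definitions. The price is that we obtain the field operations only approximately, and this turns out to be enough.

\subsection{Outline of proofs and organization of the paper}
Section 2 gathers the results we quote. Section 3 proves Theorem \ref{T:main}(ii). In the coordinate $\phi$, a linearizable algebraic constraint is a finite union of polyhedra. Their constant terms are integrals of algebraic functions, and transcendence theory lets us compare such numbers in polynomial time.

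Section 4 introduces the germs of functions that can be defined by systems of constraints. A ternary constraint always defines a local operation $\oplus$ that agrees with addition to first order. This is the coordinate loop of web geometry \cite{BB}. The argument then splits according to whether some definable germ has a nondegenerate critical point, which we call a fold.

\smallskip
\noindent\textbf{No folds.} Then a definable germ is determined to second order by its slope. Comparing curves through their slopes is a familiar device in proofs of trichotomy theorems \cite{MP,PS}. In Section 5 it gives a preferred second-order coordinate at a dense set of points, and these coordinates patch together to a linearizing function. For polynomials, an argument from \cite{CT} then identifies this function.

\smallskip
\noindent\textbf{A fold.} Then polarization gives an operation $\otimes$ that agrees with multiplication to leading order. In Section 6 we use $\oplus$ and $\otimes$ to simulate polynomial equations at a doubly exponentially small scale. Working at such a scale is an idea from \cite{AAM,MS}. Here the additions are inexact as well as the products.

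\smallskip
Section 7 assembles the proofs.

\subsection{Notation and conventions}
Subscripts on the functions $f$, $G$, $P$, $Q$ denote partial derivatives. All germs are of class $C^3$. A \textbf{chart} at $a\in\RR$ is a germ of a real function at $a$ with nonzero derivative. Reductions are many-one and run in polynomial time. The sets $\cR$ and $\cB$ are fixed, so an algorithm may contain any finite amount of information about them.

\section{Preliminaries}

\subsection{The class $\ER$}
The class $\ER$ consists of the problems that reduce to deciding existential sentences over the ordered field $\RR$. We use one complete problem.

\begin{fact}[\cite{AAM}]\label{F:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$, in $n$ unknowns, has a solution in $[\frac12,2]^n$.
\end{fact}

\begin{fact}[\cite{JPT}]\label{F:min}
Let $n\geq2$, and let $T\subseteq\RR^n$ be a compact connected set defined by $m$ weak polynomial inequalities. Let $g$ be another polynomial. Suppose all these polynomials have degree at most an even number $d$, and integer coefficients of absolute value at most $H$, where $H\geq2n+2m$. If $\min_Tg>0$, then $\min_Tg\geq(2^{4-n/2}Hd^n)^{-n2^nd^n}$.
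\end{fact}

Applying this to a sum of squares gives the following.

\begin{corollary}\label{C:gap}
There is an integer $C$ with the following property. Suppose a system as in Fact \ref{F:inv} has at most $N$ unknowns, at most $N$ equations, and no solution in the cube. Then at every point of the cube, the two sides of some equation differ by more than $2^{-2^{CN}}$.
\end{corollary}

\subsection{Periods}
By a \textbf{period} we mean a real number $\int_\gamma\omega$, where $\omega$ is a rational differential on a smooth projective curve over $\Qbar$, and $\gamma$ is a path with algebraic endpoints that avoids the poles of $\omega$. For example, $1=\int_0^1dx$ is a period.

\begin{fact}[\cite{PW}]\label{F:PW}
Let $A$ be a connected commutative algebraic group over $\Qbar$, with a fixed basis of its Lie algebra over $\Qbar$. Let $u=(u_1,\dots,u_d)\in\operatorname{Lie}A(\CC)$ satisfy $\exp u\in A(\Qbar)$, and let $\KK$ be a number field. There is a constant $C$ such that, for all $s\geq2$ and all $\beta_1,\dots,\beta_d\in\KK$ of logarithmic height at most $s$, the number $\sum\beta_iu_i$ is either zero or at least $\exp(-s^C)$ in absolute value.
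\end{fact}

For logarithms of fixed rational numbers, Baker's bounds are used in the following way in \cite{ESY}.

\begin{lemma}\label{L:sign}
Fix periods $\theta_1,\dots,\theta_r$ and a real number field $\KK$. Given $\beta_1,\dots,\beta_r\in\KK$, one can compute the sign of $\sum\beta_j\theta_j$ in polynomial time.
\end{lemma}

\begin{proof}
Every rational differential on a curve is the pullback of an invariant differential on a generalized Jacobian \cite[Chapter V]{Se}. So each nonzero $\theta_j$ is a coordinate of a logarithm of an algebraic point on such a group. Apply Fact \ref{F:PW} to the product of these groups. It shows that polynomially many digits of $\sum\beta_j\theta_j$ determine its sign, including whether it is zero.

Each $\theta_j$ can be computed to $s$ digits in time polynomial in $s$. Indeed, after a homotopy, cut the path into finitely many arcs with algebraic endpoints, each lying strictly inside the disc of convergence of an expansion of $\omega$ in a local parameter defined over $\Qbar$. Then integrate the first $O(s)$ terms of each of these algebraic power series.
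\end{proof}

\subsection{Flat germs}
Let $f$ be a germ at $(a_1,\dots,a_k)$ with value $a_0$, and let $\phi_i$ be a chart at $a_i$ for $0\leq i\leq k$. Write
$$\phi_0(f(x))=G(\phi_1(x_1),\dots,\phi_k(x_k)).$$
We say that $f$ is \textbf{flat} in these charts if the Hessian of $G$ vanishes at the base point.

\begin{lemma}\label{L:flat}
Put $\eta_i=\phi_i''(a_i)/\phi_i'(a_i)$. Then $f$ is flat if and only if, at the base point,
\begin{equation}\label{E:flat}
f_{ij}+\eta_0f_if_j=\delta_{ij}\eta_if_i\qquad(1\leq i,j\leq k).
\end{equation}
If $f$ is flat, $k\geq2$, and $f_1f_2\neq0$, then
\begin{equation}\label{E:eta}
\eta_1=\frac{f_{11}}{f_1}-\frac{f_{12}}{f_2}=\partial_1\log\left|\frac{f_1}{f_2}\right|.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating once gives $\phi_0'f_i=G_i\phi_i'$. Differentiating again gives
$$\phi_0'\,(f_{ij}+\eta_0f_if_j-\delta_{ij}\eta_if_i)=G_{ij}\phi_i'\phi_j'.$$
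This proves the first statement. The second follows from the cases $(i,j)=(1,1)$ and $(1,2)$ of \eqref{E:flat}.
\end{proof}

In particular, flatness depends on the charts only through the numbers $\eta_i$.

\begin{remark}\label{R:move}
Near a regular point, a constraint is the graph of a function of any $k-1$ of the coordinates, and all partial derivatives of this function are nonzero. So if $a\in\Omega$, then after reordering coordinates there is a regular point $(a,b,f(a,b))$ of a constraint $x_k=f(x_1,\dots,x_{k-1})$ with $k\geq3$ and $b\in\QQ^{k-2}$. If $\phi$ linearizes $\cR$, then \eqref{E:eta} shows that $\phi'(x)$ is a constant multiple of $f_1(x,b)/f_2(x,b)$ near $a$.
\end{remark}

\section{Linearizable Constraints}

\begin{assumption}
In this section, $\cR$ is a finite, nondegenerate, linearizable set of algebraic constraints, and $\phi$ is a linearizing function.
\end{assumption}

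The set $\Omega$ is semialgebraic over $\QQ$. So it has finitely many components, and their finite endpoints are algebraic. We may change $\phi$ by an affine map on each component. We therefore choose a rational point $q$ in each component, and assume $\phi(q)=0$ and $\phi'(q)=1$.

\begin{lemma}\label{L:periods}
On each component $J$ of $\Omega$, the function $\phi'$ is analytic and is algebraic over $\QQ(x)$. The values of $\phi$ at algebraic points of $J$ are periods. So are its limits at the ends of $J$, when they are finite.
\end{lemma}

\begin{proof}
By Remark \ref{R:move}, $\phi'$ is locally a constant multiple of an analytic function that is algebraic over $\QQ(x)$. Near $q$ the constant is algebraic, because $\phi'(q)=1$. The resulting polynomial equation for $\phi'$ then holds on all of $J$.

Thus $\phi'dx$ is a rational differential on a curve over $\Qbar$, and $J$ lifts to a path on the smooth projective model that avoids its poles. At an end of $J$, the Puiseux expansion shows that the integral converges only if the differential has no pole there.
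\end{proof}

\begin{definition}
A \textbf{cell} is a product $I_1\times\dots\times I_k$, possibly intersected with the solution set of one equation $\sum_{i\in T}c_i\phi(x_i)=c_0$. Here $I_i$ is a component of $\Omega$ for $i\in T$, and $I_i$ is a single endpoint of a component for $i\notin T$. The $c_i$ with $i\in T$ are real algebraic, and $c_0$ is a linear combination of periods with real algebraic coefficients.
\end{definition}

\begin{lemma}\label{L:cells}
Each $R\in\cR$ is a finite union of cells.
\end{lemma}

\begin{proof}
The regular points of $R$ in $\Omega^k$ form a semialgebraic set, which has finitely many connected components. Let $X$ be one of them. It lies in a product $J_1\times\dots\times J_k$ of components of $\Omega$. The hyperplane of Definition \ref{D:lin} is locally constant along $X$, so $X$ is a relatively open subset of a single set
$$\Pi=\Big\{x\in J_1\times\dots\times J_k:\ \sum c_i\phi(x_i)=c_0\Big\}.$$
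The vector $(c_i\phi'(x_i))_i$ is proportional to $\nabla F$ on $X$. Hence every $c_i$ with $i\geq1$ is nonzero. Evaluating at an algebraic point of $X$, we may scale these $c_i$ to be algebraic, and then $c_0$ has the required form by Lemma \ref{L:periods}.

In the coordinates $\phi(x_i)$ the set $\Pi$ is convex, so it is a connected analytic hypersurface. As $F$ vanishes on an open part of it, $\Pi\subseteq R$. By nondegeneracy, $R$ is the union of the closures of finitely many such sets $\Pi$.

It remains to intersect $\overline\Pi$ with a face of $\overline{J_1}\times\dots\times\overline{J_k}$. Suppose the coordinates in $T$ range over their open intervals and the others sit at endpoints. If $T$ is empty, the face is a point. Otherwise, for $i\notin T$, let $v_i\in[-\infty,\infty]$ be the limit of $c_i\phi$ at the endpoint in question. There are three cases.
\begin{itemize}
\item All $v_i$ are finite. Then the intersection is defined by $\sum_{i\in T}c_i\phi(x_i)=c_0-\sum_{i\notin T}v_i$. Any such point lies in $\overline\Pi$, since we can move the endpoint coordinates inward and compensate with a coordinate in $T$.
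\item Both $+\infty$ and $-\infty$ occur. Then $\sum_{i\notin T}c_i\phi(x_i)$ takes every real value arbitrarily near the endpoints, so the whole face lies in $\overline\Pi$.
\item Exactly one of $\pm\infty$ occurs. Then the intersection is empty.
\end{itemize}
In each case we obtain a cell or the empty set.
\end{proof}

\begin{proposition}\label{P:NP}
For every finite $\cB$, the problem $\CSP(\cR,\cB)$ is in $\NP$.
\end{proposition}

\begin{proof}
Guess a cell for each occurrence of a constraint. The factors of these cells and the bounds confine each variable to an interval, whose endpoints come from a fixed finite set. Reject if one of these intervals is empty. A variable to which no cell assigns a component of $\Omega$ occurs in no equation, and can be discarded.

Each remaining variable $x_v$ lies in one component of $\Omega$, on which $\phi$ is increasing. So we are left with linear equations and weak or strict linear inequalities in the unknowns $y_v=\phi(x_v)$. The coefficients lie in a fixed real number field $\KK$. The constant terms are $\KK$-linear combinations of fixed periods $\theta_1=1,\theta_2,\dots,\theta_r$.

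Add a common slack variable $s\leq1$ to the strict inequalities, and maximize $s$. If the system is solvable, then the maximum is positive and is attained at a basic solution. By Cramer's rule, the coordinates of this solution have the form $\sum\beta_j\theta_j$, with $\beta_j\in\KK$ of polynomial size. Guess these coordinates, and verify the system using Lemma \ref{L:sign}.
\end{proof}

\begin{remark}
One cannot expect polynomial time here, even for $z=xy$. The conditions
$$s^2=1,\qquad m\in[1,4],\qquad sm\in[-4,1],\qquad wm=4s,\qquad w\in[-1,4]$$
are solvable in $s,w$ exactly when $m\in\{1,4\}$. For such variables, $m_1m_2m_3=4$ expresses a clause of positive one-in-three satisfiability. So this problem is $\NP$-complete.
\end{remark}

\section{Definable germs and local loops}

From now on, $\cR$ is an arbitrary finite set of constraints.

\begin{definition}
A subset of $\RR^n$ is \textbf{definable} if it can be obtained from constraints in $\cR$, bounds, and equality by conjunction and existential quantification. A point is definable if its singleton is. A germ $f$ at $a\in\RR^k$ is definable if some definable set agrees with the graph of $f$ near $(a,f(a))$.
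\end{definition}

Negation and disjunction are not allowed. So a reduction may use finitely many definable sets as if they were constraints. It replaces each use by a copy of the definition with fresh auxiliary variables, and merges variables that are declared equal. Only finitely many bounds are involved.

Rational points are definable. So is the germ obtained by solving a constraint for one coordinate at a regular point.

\begin{lemma}\label{L:closure}
\begin{enumerate}
\item If $f$ is a definable germ at $a$, then its graph over any sufficiently small closed rational box around $a$ is definable. If $a$ is definable, so is $f(a)$.
\item Definable germs are closed under composition, under adding or identifying variables, under fixing a variable at a definable point, and under solving for a variable in which the partial derivative is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $D$ agrees with the graph of $f$ near $(a,f(a))$. Choose a small rational interval $I$ around $f(a)$, and then a small rational box $B$ around $a$ with $f(B)\subseteq I$. Then $D\cap(B\times I)$ is the graph of $f$ over $B$. This gives (1).

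For a composition, use the sets from (1) and quantify over the intermediate values. Solving for a variable only permutes the coordinates of the graph, by the implicit function theorem. The other operations are immediate.
\end{proof}

\begin{lemma}\label{L:loop}
Let $o\in\Omega$ be definable.
\begin{enumerate}
\item There is an invertible definable germ $p$ at $o$ with $p(o)\in\QQ$.
\item There is a definable germ $\oplus$ at $(o,o)$ with $x\oplus o=o\oplus x=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
After reordering coordinates, some constraint of arity $k\geq3$ has a regular point $(o,b,c,a_4,\dots,a_k)$. By moving $b$, we may assume that $c,a_4,\dots,a_k$ are rational. Then $b$ is definable. Fix the coordinates $a_4,\dots,a_k$ and solve for the third coordinate. This gives a definable germ $f$ at $(o,b)$ with value $c$ and $f_1f_2\neq0$.

The germs $p(x)=f(x,b)$ and $q(y)=f(o,y)$ are definable and invertible, and $p(o)=q(b)=c$. This proves (1). For (2), put
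$$x\oplus y=p^{-1}\Big(f\big(x,\,q^{-1}(p(y))\big)\Big).\qedhere$$
\end{proof}

We call $\oplus$ a \textbf{loop} at $o$. Let $x\ominus y$ be the solution $w$ near $o$ of $w\oplus y=x$. This is again a definable germ. In an increasing chart sending $o$ to $0$, the operations $\oplus$ and $\ominus$ agree with $+$ and $-$ to first order. Moreover $x\ominus x=0$, $x\ominus0=x$, and $x\ominus y$ has the same sign as $x-y$.

\begin{definition}
A \textbf{fold} is a definable germ $h$ at a definable point $o\in\Omega$ such that $h(o)=o$, $h'(o)=0$, and $h''(o)\neq0$.
\end{definition}

These conditions on $h$ do not depend on the chart in which it is written.

\section{Characterizing Linearizability}

We first show that the absence of folds forces linearizability. We then determine the linearizable sets of polynomials.

\begin{theorem}\label{T:nofold}
If there is no fold, then $\cR$ is linearizable.
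\end{theorem}

\begin{proof}
We construct the function $\eta=\phi''/\phi'$, first at definable points.

\begin{claim}\label{Cl:one}
For each definable $o\in\Omega$ there is a number $\eta(o)$ such that the following are equivalent for a chart $\psi$ at $o$.
\begin{enumerate}[{\rm (a)}]
\item $\psi''(o)/\psi'(o)=\eta(o)$.
\item Every definable germ at $(o,\dots,o)$ with value $o$ is flat when $\psi$ is used in all coordinates.
\end{enumerate}
\end{claim}

\begin{proof}
Translate $o$ to $0$, and fix a loop there. The identities $x\oplus0=0\oplus x=x$ give
$$x\oplus y=x+y+\gamma xy+O(|x|^3+|y|^3)$$
for some $\gamma$. Put $\eta(o)=-\gamma$. Applying \eqref{E:eta} to $\oplus$ shows that (b) implies (a).

By Lemma \ref{L:flat}, it suffices to prove (b) for the single chart $x-\gamma x^2/2$. In this chart, $\oplus$ and $\ominus$ agree with $+$ and $-$ up to errors of order three. Let $f$ be a definable germ as in (b). Write $f=\ell+q+O(|x|^3)$, with $\ell$ linear and $q$ a quadratic form. The definable germ
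$$g(x)=f(x_1\oplus x_1,\dots,x_k\oplus x_k)\ominus\big(f(x)\oplus f(x)\big)$$
equals $(2\ell+4q)-(2\ell+2q)=2q$, up to $O(|x|^3)$.

If $q\neq0$, choose positive integers $n_1,\dots,n_k$ with $q(n_1,\dots,n_k)\neq0$. Substitute for $x_i$ a $\oplus$-sum of $n_i$ copies of $t$. We obtain a definable germ $2q(n_1,\dots,n_k)t^2+O(|t|^3)$, which is a fold. Hence $q=0$.
\end{proof}

Call a chart \textbf{good} at $o$ if it satisfies these conditions.

\begin{claim}\label{Cl:two}
Let $(a_1,\dots,a_k)\in\Omega^k$ be a regular point of $R\in\cR$ with definable coordinates. Write $R$ near this point as $x_k=f(x_1,\dots,x_{k-1})$. Then $f$ is flat in any charts that are good at the $a_i$.
\end{claim}

\begin{proof}
For $i<k$, let $p_i$ be the germ obtained from $f$ by fixing each variable $x_j$ with $j\neq i$ at $a_j$. It is definable and invertible, and it sends $a_i$ to $a_k$. Let $\psi$ be good at $a_k$. Conjugation by $p_i$ carries definable germs at $a_i$ to definable germs at $a_k$, so $\psi\circ p_i$ is good at $a_i$.

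The germ $f(p_1^{-1}(y_1),\dots,p_{k-1}^{-1}(y_{k-1}))$ is definable, and hence flat in $\psi$. This says that $f$ is flat in the good charts $\psi\circ p_1,\dots,\psi\circ p_{k-1},\psi$. By Lemma \ref{L:flat}, it is flat in all good charts.
\end{proof}

\begin{claim}
The function $\eta$ extends to a $C^1$ function on $\Omega$.
\end{claim}

\begin{proof}
Given $a\in\Omega$, take a regular point $(a,b,f(a,b))$ as in Remark \ref{R:move}. For definable $x$ near $a$, the point $(x,b,f(x,b))$ is regular, and its coordinates are definable and lie in $\Omega$. By Claim \ref{Cl:two} and \eqref{E:eta},
$$\eta(x)=\frac{f_{11}(x,b)}{f_1(x,b)}-\frac{f_{12}(x,b)}{f_2(x,b)}.$$
The right side is a $C^1$ function of $x$ near $a$. These local extensions agree on overlaps, since the definable points are dense.
\end{proof}

On each component of $\Omega$, choose a solution of $\phi''=\eta\phi'$ with $\phi'>0$. Then $\phi$ is of class $C^3$, and it is good at every definable point. Near a regular point in $\Omega^k$, write a constraint as $x_k=f(x_1,\dots,x_{k-1})$. By Claim \ref{Cl:two}, $f$ is flat in $\phi$ at each rational point of its domain. By continuity its Hessian in these coordinates vanishes identically, so $\phi(f)$ is an affine function of $\phi(x_1),\dots,\phi(x_{k-1})$ near the point.
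\end{proof}

The next proof follows Castle and Tran. The construction of a nonlinear unary polynomial is from \cite[Section 8]{CT}, and the argument with a totally invariant finite set is from \cite[Section 6]{CT}.

\begin{proposition}\label{P:poly}
Let $\cP$ be as in Theorem \ref{T:poly}. Then $\cP$ is nondegenerate. It is linearizable if and only if its members all have degree one, or are all monomials twisted by the same $r\in\QQ$.
\end{proposition}

\begin{proof}
Choose $P\in\cP$ depending on at least two variables. Choose a rational tuple $b$ such that no $P_i(x,b)$ is the zero polynomial. Then $(x,b)$ gives a regular point for all but finitely many $x$. So $\Omega$ is cofinite, and nondegeneracy follows.

Polynomials of degree one are linearized by $\phi(x)=x$. If all members of $\cP$ are monomials twisted by $r$, then $r\notin\Omega$, and we can take $\phi(x)=\log|x-r|$.

Conversely, suppose $\phi$ linearizes $\cP$, and some member of $\cP$ has degree at least two. Put $\rho(x)=P_1(x,b)/P_2(x,b)\in\QQ(x)$. Outside a finite set, $\phi'$ is locally a constant multiple of $\rho$, by \eqref{E:eta}. Differentiating the equation of Definition \ref{D:lin} at a general point, we find for each $Q\in\cP$ constants $c_i$ such that
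\begin{equation}\label{E:rho}
\rho(Q)\,Q_i=c_i\,\rho(x_i)\qquad\text{for all }i.
\end{equation}
These hold on an open set, so they are identities of rational functions.

\begin{claim}
The function $\rho$ is a constant multiple of $1/(x-r)$ for some $r\in\QQ$.
\end{claim}

\begin{proof}
Take $Q\in\cP$ of degree at least two. If $Q$ has degree at least two in one variable, give general rational values to the others. Otherwise some monomial of $Q$ contains two variables. In that case identify these two, and give general rational values to the rest. Either way we obtain a unary polynomial $u$ of degree $d\geq2$. By \eqref{E:rho}, the differential $\omega=\rho\,dx$ satisfies $u^*\omega=c\,\omega$ for a constant $c$, which is necessarily nonzero.

For $z\in\mathbb P^1(\CC)$, put $n(z)=1+\operatorname{ord}_z\omega$, and let $e_z$ be the local degree of $u$ at $z$. Then $n(z)=e_z\,n(u(z))$. At $\infty$ this reads $n(\infty)=d\,n(\infty)$, so $\omega$ has a simple pole there. As the divisor of $\omega$ has degree $-2$, the set $Z=\{z\in\CC:n(z)\leq0\}$ of finite poles is nonempty.

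We have $u^{-1}(Z)=Z$, so $u$ permutes $Z$, and each $z\in Z$ is the only preimage of $u(z)$. Thus each $z\in Z$ is a root of $u'$ of multiplicity $d-1$. Hence $Z$ is a single point $r$, and $n(r)=d\,n(r)$. So $\omega$ has exactly two poles, both simple, and therefore no zeros. Finally $r\in\QQ$, because $\rho\in\QQ(x)$.
\end{proof}

Now \eqref{E:rho} says that $Q_i/(Q-r)=c_i/(x_i-r)$ for every $Q\in\cP$. An irreducible factor of $Q-r$ that involves $x_i$ is a pole of the left side, so it is $x_i-r$ up to a scalar. Thus $Q$ is a monomial twisted by $r$.
\end{proof}

\section{The Non-Linearizable Case}

We now turn a fold into a hardness proof. The first step recovers the field operations to leading order.

\begin{lemma}\label{L:field}
Suppose there is a fold. Then there are $o\in\QQ$, a real number $\lambda>0$, a loop $\oplus$ at $o$, and a definable germ $\otimes$ at $(o,o)$ such that, in the coordinate $\lambda(x-o)$,
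\begin{equation}\label{E:ops}
\begin{aligned}
x\oplus y&=x+y+O(x^2+y^2),\\
x\ominus y&=x-y+O(x^2+y^2),\\
x\otimes y&=xy\,\big(1+O(|x|+|y|)\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:loop}, there is a loop at the base point of the fold, and we can conjugate both germs to a rational point $o$. Translate $o$ to $0$, and write the fold as $h(x)=\kappa x^2+O(|x|^3)$. Replacing $h$ by $0\ominus h$ if necessary, we may assume $\kappa>0$. Define
$$x\otimes y=\big(h(x\oplus y)\ominus h(x)\big)\ominus h(y).$$
Then $x\otimes y=2\kappa xy+O(|x|^3+|y|^3)$. Also $x\otimes0=0$ and $0\otimes y=0$ hold exactly. So, writing $f(x,y)=x\otimes y$, we have
$$f(x,y)=xy\int_0^1\!\!\int_0^1f_{12}(sx,ty)\,ds\,dt=xy\,\big(2\kappa+O(|x|+|y|)\big),$$
because $f_{12}$ is of class $C^1$. Rescaling the coordinate by $\lambda=2\kappa$ gives \eqref{E:ops}.
\end{proof}

The number $\lambda$ appears only in the analysis below. The reduction does not need to compute it.

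\begin{theorem}\label{T:fold}
If there is a fold, then $\CSP(\cR)$ is $\ER$-hard.
\end{theorem}

\begin{proof}
We work in the coordinate of Lemma \ref{L:field}. By Lemma \ref{L:closure}, there is a closed interval $W$ around $0$ such that the graphs of $\oplus$, $\ominus$ and $\otimes$ over $W^2$ are definable. We take $W$ so small that \eqref{E:ops} holds on it, that $x\mapsto x\oplus x$ is increasing on it, and that $y\ominus x$ has the sign of $y-x$. Since $o$ is rational, the relation $x\leq y$ on $W$ is then definable by $y\ominus x\geq0$.

Fix a point $t_0\in(0,\frac14]$ that is rational in the original coordinate. It will be taken small enough for the estimates below. All implied constants depend only on the three germs. The reduction uses only the three graphs, the order on $W$, and the points $0$ and $t_0$. So it needs only finitely many bounds.

Let $\Sigma$ be a system as in Fact \ref{F:inv}, with at most $N$ unknowns and $N$ equations. Put $M=CN+1$, with $C$ as in Corollary \ref{C:gap}. We build an instance $\Sigma'$ in three steps. Each displayed term is computed using auxiliary variables.

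\smallskip
\noindent\textbf{Scales.} Impose $t_{i+1}=t_i\otimes t_i$ for $0\leq i<M$, and put
$$\delta=t_M,\qquad\eps=\delta\otimes\delta,\qquad\tau=(\eps\otimes\eps)\otimes\delta.$$
These conditions determine the values uniquely. For small $t_0$ we have $0<2t_{i+1}\leq(2t_i)^2$, so $0<\delta\leq t_0$ and $2\delta\leq2^{-2^M}$. In particular,
\begin{equation}\label{E:delta}
3\delta<2^{-2^{CN}}.
\end{equation}
Moreover $0<\eps\leq2\delta^2$, and both $\tau$ and $-(0\ominus\tau)$ lie in $[\frac12\eps^2\delta,\,2\eps^2\delta]$.

\smallskip
\noindent\textbf{Unknowns.} For each unknown $x$ of $\Sigma$, introduce a variable $X$ and impose
$$0\leq X,\qquad\eps\leq X\oplus X,\qquad X\leq\eps\oplus\eps.$$
These conditions say that $X/\eps$ lies in an interval $I$ whose endpoints are $\frac12+O(\eps)$ and $2+O(\eps)$.

\smallskip
\noindent\textbf{Equations.} To each equation $g=0$ of $\Sigma$ associate a term $T$ as follows:
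$$\begin{array}{lcl}
g=x-1&:&T=(X\ominus\eps)\otimes\eps,\\[2pt]
g=x+y-z&:&T=\big((X\oplus Y)\ominus Z\big)\otimes\eps,\\[2pt]
g=xy-1&:&T=(X\otimes Y)\ominus(\eps\otimes\eps).
\end{array}$$
Impose $0\ominus\tau\leq T\leq\tau$.

\smallskip
The instance $\Sigma'$ has $O(N)$ conditions and is computable in polynomial time. When $X/\eps$, $Y/\eps$, $Z/\eps$ lie in $I$, all intermediate values lie in $W$, and \eqref{E:ops} gives
\begin{equation}\label{E:test}
T=\eps^2\,\big(g(X/\eps,Y/\eps,Z/\eps)+O(\eps)\big).
\end{equation}

\begin{claim}
If $\Sigma$ has a solution in the cube, then $\Sigma'$ has a solution.
\end{claim}

\begin{proof}
For each unknown, let $X/\eps$ be the point of $I$ nearest to the value of $x$. This moves each value by $O(\eps)$. By \eqref{E:test}, every $T$ is $O(\eps^3)=O(\eps^2\delta^2)$. For small $t_0$, this is less than $\frac12\eps^2\delta$ in absolute value.
\end{proof}

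\begin{claim}
If $\Sigma'$ has a solution, then $\Sigma$ has a solution in the cube.
\end{claim}

\begin{proof}
For each unknown, let $x$ be the point of $[\frac12,2]$ nearest to $X/\eps$. Again this moves each value by $O(\eps)$. Since $|T|\leq2\eps^2\delta$, equation \eqref{E:test} gives $|g|\leq2\delta+O(\eps)\leq3\delta$ at this point of the cube, for every equation $g=0$. By \eqref{E:delta} and Corollary \ref{C:gap}, the system $\Sigma$ has an exact solution in the cube.
\end{proof}

The theorem now follows from Fact \ref{F:inv}.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $\cR$ is not linearizable, then there is a fold by Theorem \ref{T:nofold}, and $\CSP(\cR)$ is $\ER$-hard by Theorem \ref{T:fold}. This proves (i). Part (ii) is Proposition \ref{P:NP}.

Suppose $\cR$ is algebraic. Then every instance is an existential sentence over $\RR$, so $\CSP(\cR)$ lies in $\ER$. For decidability, we claim that $\cR$ is linearizable exactly when the following hold.
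\begin{enumerate}[{\rm (a)}]
\item Over all regular points of constraints of arity at least three, and all orderings of their coordinates, the right side of \eqref{E:eta} depends only on the value of $x_1$. It thus defines a function $\eta$ on $\Omega$.
\item Equation \eqref{E:flat}, with the $\eta_i$ given by this function, holds at every regular point in $\Omega^k$ of every constraint.
\end{enumerate}
Both conditions are necessary, by Lemma \ref{L:flat}. If they hold, then $\eta$ is analytic, and a solution of $\phi''=\eta\phi'$ with $\phi'>0$ linearizes $\cR$ by the same lemma. The derivatives of the implicit function $f$ are rational expressions in the derivatives of $F$. So (a) and (b) are first-order sentences over the ordered field $\RR$, and are decidable by Tarski's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:surface}]
Each partial derivative of $F$ is nonzero and coprime to $F$, so it vanishes on a subset of $R$ of dimension at most one. Since $R$ is a two-dimensional manifold or is empty, its regular points are dense. Thus $R$ is nondegenerate, and Theorem \ref{T:main} applies.
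\end{proof}

\begin{proof}[Proof of Theorem \ref{T:poly}]
The two exceptional forms exclude each other, since a twisted monomial in two or more variables has degree at least two. In case (i) the problem is a rational linear program. Cases (ii) and (iii) follow from Proposition \ref{P:poly} and Theorem \ref{T:main}.
\end{proof}

This gives a computational counterpart of the interdefinability theorem of \cite{CT}.

\begin{corollary}
Let $P$ be a polynomial over $\QQ$ that depends on at least two variables and is neither of degree one nor a twisted monomial. There is a finite set $\cB$ of bounds such that every finite system of polynomial equations and inequalities over $\QQ$ can be converted, in polynomial time, into an instance of $\CSP(P,\cB)$ that has a real solution exactly when the original system does.
\end{corollary}

\begin{proof}
Solvability of such systems lies in $\ER$, so this is Theorem \ref{T:poly}(iii).
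\end{proof}

\begin{remark}
Three neighbouring problems are not settled here. The first concerns languages with only binary constraints, where $\Omega$ is empty; the nondegeneracy assumption in Theorem \ref{T:main}(ii) keeps such behaviour out. The second concerns curved inequality constraints. Theorem \ref{T:main}(i) still applies when they accompany a non-linearizable set of equations, but it says nothing about inequalities alone. The third is whether Theorem \ref{T:poly}(iii) survives when the only bounds are single points. Our proof uses intervals both to select branches of implicit functions and to absorb errors, and it does not show that exact addition is definable without negation.
\end{remark}

\end{document}
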